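\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Planar Elections without Condorcet Winning Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A committee is a Condorcet winning set if every other candidate is preferred to all of its members by fewer than half of the voters. For elections in the plane, where voters rank candidates by distance, no instance was known that needs a committee of more than two. We show that two candidates do not suffice under any norm: every normed plane contains an election with six voters and six candidates whose smallest Condorcet winning set has size three. We give explicit coordinates for the Euclidean, Manhattan and maximum norms, and we prove that six voters are necessary in the Euclidean plane. Our challengers obtain half of the votes. Whether every pair can be beaten by a strict majority in a planar election remains open.
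\end{abstract}

\section{Introduction}

An election need not have a Condorcet winner. Elkind, Lang and Saffidine~\cite{ELS} therefore proposed to look for a \emph{Condorcet winning set}: a committee such that, against each outsider, more than half of the voters prefer some member of the committee. The size of the smallest such committee is the \emph{Condorcet dimension} of the election.

We study this quantity when voters and candidates are points in the plane. Lassota, Vetta and von Stengel~\cite{LVS} gave planar elections of Condorcet dimension two under every $p$-norm. They proved an upper bound of four under the Manhattan and maximum norms, for odd numbers of voters, and asked to close the gap. Subsequent work established upper bounds for the Euclidean norm~\cite{AH,Nets}. To our knowledge, the lower bound has not been improved for any norm. This leaves a basic question: does every planar election have a Condorcet winning pair?

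We answer the question negatively for every norm, under the definition of~\cite{ELS} (Theorem~\ref{thm:main}). The construction starts from a triangle and places two nearby candidates at each vertex. Three voters lie near the point equidistant from the vertices, and one voter lies near each of the three bisectors. The six rankings are then determined by first-order conditions, which can be met in every normed plane. We also show that no Euclidean example has fewer voters (Theorem~\ref{thm:small}). Table~\ref{tab:results} lists the resulting bounds.

Our result narrows the gap but does not close it. In the Euclidean plane, the largest Condorcet dimension is now three or four. Moreover, the example has an even number of voters, and it uses the fact that a committee fails when an outsider obtains exactly half of the votes. It does not decide the case of odd electorates, which is the setting of~\cite{LVS}. For that case it shows that no constant below $1/2$ bounds the opposition to the best pair.

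\begin{table}[t]
\centering
\begin{tabular}{lcccc}
\toprule
& \multicolumn{2}{c}{Lower bound} & \multicolumn{2}{c}{Upper bound}\\
Norm & Previous & This paper & All electorates & Odd electorates\\
\midrule
Euclidean & 2 \cite{LVS} & \textbf{3} & 4 & 3 \cite{Nets}\\
Manhattan, maximum & 2 \cite{LVS} & \textbf{3} & 5 \cite{SNL} & 4 \cite{LVS}\\
Any other norm & 2 for $p$-norms \cite{LVS} & \textbf{3} & 5 \cite{SNL} & 5 \cite{SNL}\\
\bottomrule
\end{tabular}
\caption{The largest Condorcet dimension of a planar election. The new lower bound uses six voters. The Euclidean bound of four follows from the bound for odd electorates by setting one voter aside and adding her favorite candidate.}
\label{tab:results}
\end{table}

\paragraph{Related work.}
For unrestricted preferences, Charikar et al.~\cite{CLRVW} proved that six candidates suffice, and Song, Nguyen and Lin~\cite{SNL} improved this to five. The largest Condorcet dimension in general is now known to be four or five; see Karabekyan and Karpov~\cite{KK}, who also compare the two conventions for outsiders with exactly half of the votes.

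Elections of Condorcet dimension three were first constructed in~\cite{ELS}. Geist~\cite{Geist} used a SAT solver to find one with six voters and six candidates. By the embedding theorem of Bogomolnaia and Laslier~\cite{BL}, that election can be realized in five-dimensional Euclidean space. Our profile has the same size, and we claim no novelty for it as an abstract profile. What is new is its realization in two dimensions.

For the Euclidean plane, de Azevedo and Hennebelle~\cite{AH} showed how to round a weak $\varepsilon$-net to a committee by taking the nearest candidate to each of its points. We use this idea in Section~\ref{sec:small}. They obtained four candidates that no outsider beats by a strict majority, and this was recently reduced to three~\cite{Nets}.

\section{Preliminaries}

We recall the notions from voting and from convex geometry that the proofs require.

\subsection{Condorcet Winning Sets}

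An \emph{election} consists of a finite set $C$ of candidates and $n$ voters, each with a strict ranking of $C$. A voter \emph{supports} a candidate $c\notin S$ against a nonempty set $S\subseteq C$ if she ranks $c$ above every member of $S$. The set $S$ is a \emph{Condorcet winning set} if every $c\notin S$ has fewer than $n/2$ supporters against $S$. Supersets of Condorcet winning sets are again Condorcet winning.

\subsection{Normed Planes}

Fix a norm $\norm{\cdot}$ on $\R^2$. In an election \emph{in this plane}, voters and candidates are points, and a voter $v$ prefers $a$ to $b$ when $\norm{a-v}<\norm{b-v}$. We require that no voter is equidistant from two candidates, so no tie-breaking rule is involved.

A nonzero vector $x$ is \emph{smooth} if the norm is differentiable at $x$. All but countably many unit vectors are smooth. For smooth $x$, we write $\nabla_x$ for the gradient, viewed as a linear functional. Then $\nabla_{-x}=-\nabla_x$ and $\nabla_{\lambda x}=\nabla_x$ for $\lambda>0$. Also, for every vector $u$,
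\begin{equation}\label{eq:gradient}
\norm{x+\varepsilon u}=\norm{x}+\varepsilon\nabla_x(u)+o(\varepsilon)
\qquad\text{and}\qquad
\norm{x+u}\ge\norm{x}+\nabla_x(u).
\end{equation}

\section{A Profile without a Winning Pair}

There are six candidates $x_i,y_i$ and six voters $f_i,g_i$, where indices are always taken modulo~$3$. The rankings are
\begin{equation}\label{eq:profile}
\begin{aligned}
f_i&:\quad y_i\succ x_{i+1}\succ y_{i+1}\succ x_i\succ\{x_{i+2},y_{i+2}\},\\
g_i&:\quad x_i\succ y_i\succ x_{i+2}\succ x_{i+1}\succ\{y_{i+1},y_{i+2}\}.
\end{aligned}
\end{equation}
Each voter may order her last two candidates arbitrarily.

\begin{lemma}\label{lem:profile}
Every election of the form \eqref{eq:profile} has Condorcet dimension three.
\end{lemma}
\begin{proof}
Shifting the indices divides the fifteen pairs of candidates into five classes. The following table gives one pair from each class, an outsider, and three of its supporters.
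\begin{center}
\begin{tabular}{ccc}
\toprule
Pair & Outsider & Supporters\\
\midrule
$\{x_1,x_2\}$ & $y_0$ & $f_0,\ f_2,\ g_0$\\
$\{y_1,x_2\}$ & $y_0$ & $f_0,\ f_2,\ g_0$\\
$\{x_1,y_2\}$ & $x_2$ & $f_1,\ g_0,\ g_2$\\
$\{y_1,y_2\}$ & $x_1$ & $f_0,\ g_0,\ g_1$\\
$\{x_0,y_0\}$ & $x_1$ & $f_1,\ g_1,\ g_2$\\
\bottomrule
\end{tabular}
\end{center}
The table uses only comparisons specified in \eqref{eq:profile}, so it stays valid under shifts. Hence no pair, and no single candidate, is Condorcet winning. Against $\{x_0,x_1,x_2\}$, the only supporter of $y_i$ is $f_i$, so this triple is Condorcet winning.
\end{proof}

\subsection{The Euclidean Norm}

We identify the Euclidean plane with $\{(a,b,c)\in\R^3: a+b+c=0\}$. Let
\[
x_0=(6,-3,-3),\qquad y_0=(8,-2,-6),\qquad f_0=(7,13,-20),\qquad g_0=(3,-2,-1).
\]
The points with index $i+1$ are the images of those with index $i$ under the isometry $(a,b,c)\mapsto(c,a,b)$. It suffices to check the rankings of $f_0$ and $g_0$. Their squared distances agree with \eqref{eq:profile}:
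\begin{center}
\begin{tabular}{lrrrrrr}
\toprule
& $x_0$ & $x_1$ & $x_2$ & $y_0$ & $y_1$ & $y_2$\\
\midrule
$f_0$ & 546 & 438 & 1032 & 422 & 518 & 1226\\
$g_0$ & 14 & 104 & 86 & 50 & 182 & 122\\
\bottomrule
\end{tabular}
\end{center}

\subsection{The Maximum and Manhattan Norms}

The next table gives twelve points and the voter--candidate distances under the maximum norm. Again the rankings agree with \eqref{eq:profile}.
\begin{center}
\begin{tabular}{lcccccc}
\toprule
& $x_0$ & $x_1$ & $x_2$ & $y_0$ & $y_1$ & $y_2$\\
& $(-21,-5)$ & $(20,5)$ & $(0,-20)$ & $(-23,-1)$ & $(22,-3)$ & $(-6,-22)$\\
\midrule
$f_0=(-2,20)$ & 25 & 22 & 40 & 21 & 24 & 42\\
$f_1=(12,-14)$ & 33 & 19 & 12 & 35 & 11 & 18\\
$f_2=(-15,-15)$ & 10 & 35 & 15 & 14 & 37 & 9\\
$g_0=(-3,2)$ & 18 & 23 & 22 & 20 & 25 & 24\\
$g_1=(1,3)$ & 22 & 19 & 23 & 24 & 21 & 25\\
$g_2=(0,-3)$ & 21 & 20 & 17 & 23 & 22 & 19\\
\bottomrule
\end{tabular}
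\end{center}
The map $(X,Y)\mapsto\frac12(X+Y,X-Y)$ turns these distances into Manhattan distances, which gives an example for the Manhattan norm.

\section{Arbitrary Norms}

We now show that the choice of norm makes no difference.

\begin{theorem}\label{thm:main}
Every normed plane contains an election with six voters and six candidates whose Condorcet dimension is three.
\end{theorem}

The proof has two steps. We first state conditions under which a small perturbation of a triangle produces \eqref{eq:profile}. We then find such a triangle for every norm.

\subsection{Perturbing a Triangle}

In the following definition, $z_i$ is the approximate position of $f_i$, the origin is the approximate position of every $g_i$, and $\delta_i$ is the direction from $x_i$ to $y_i$.

\begin{definition}
A \emph{frame} consists of points $x_i,z_i$ and vectors $\delta_i$, for $i=0,1,2$, such that the following hold for all $i$.
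\begin{enumerate}
\item[(F1)] $\norm{x_i}=1$ and $\norm{x_i-z_i}=\norm{x_{i+1}-z_i}<\norm{x_{i+2}-z_i}$.
\item[(F2)] The gradients $n_i=\nabla_{x_i}$, $p_i=\nabla_{x_i-z_i}$ and $q_i=\nabla_{x_{i+1}-z_i}$ exist, the functionals $n_0,n_1,n_2$ are affinely independent, and $p_i\ne q_i$.
\item[(F3)] $n_i(\delta_i)>0$ and $0<q_i(\delta_{i+1})<-p_i(\delta_i)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:perturb}
If a normed plane contains a frame, then it contains an election of the form \eqref{eq:profile}.
\end{lemma}
\begin{proof}
For a small $\varepsilon>0$, we keep the points $x_i$ and set
\[
y_i=x_i+\varepsilon\delta_i,\qquad f_i=z_i-\varepsilon u_i,\qquad g_i=-\varepsilon w_i .
\]
The vectors $u_i$ and $w_i$ are chosen below, independently of $\varepsilon$.

Consider $f_i$. By (F3), there is a number $\theta$ with $q_i(\delta_{i+1})<\theta<-p_i(\delta_i)$. Since $p_i\neq q_i$, we can choose $u_i$ with $p_i(u_i)-q_i(u_i)=\theta$. By \eqref{eq:gradient}, the distances from $f_i$ to $y_i,x_{i+1},y_{i+1},x_i$ have the form
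\[
\norm{x_i-z_i}+\varepsilon\bigl(q_i(u_i)+\gamma\bigr)+o(\varepsilon),
\]
where the respective values of $\gamma$ are
\[
\theta+p_i(\delta_i)\;<\;0\;<\;q_i(\delta_{i+1})\;<\;\theta .
\]
By (F1), the distances to $x_{i+2}$ and $y_{i+2}$ tend to a strictly larger limit. So $f_i$ has the required ranking for all sufficiently small $\varepsilon$.

Now consider $g_i$, and write $N_j=n_j(\delta_j)>0$. Affine independence allows us to choose $w_i$ with
\[
n_i(w_i)-n_{i+2}(w_i)=-2N_i
\qquad\text{and}\qquad
n_{i+1}(w_i)-n_{i+2}(w_i)=\tfrac12N_{i+2}.
\]
The distances from $g_i$ to the candidates have the form $1+\varepsilon(n_{i+2}(w_i)+\gamma)+o(\varepsilon)$, with the following values of $\gamma$:
\[
\begin{array}{cccccc}
x_i & y_i & x_{i+2} & x_{i+1} & y_{i+1} & y_{i+2}\\[2pt]
-2N_i & -N_i & 0 & \tfrac12N_{i+2} & \tfrac12N_{i+2}+N_{i+1} & N_{i+2}
\end{array}
\]
The first four values increase strictly, and the last two exceed the fourth. So $g_i$ also has the required ranking for all sufficiently small $\varepsilon$.

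Fix an $\varepsilon$ that works for all six voters. If a voter is equidistant from her last two candidates, move one of them slightly away from her along the ray that joins them. This breaks the tie and preserves all strict comparisons. After at most six such moves, all rankings are strict.
\end{proof}

\subsection{Finding a Frame}

The difficulty lies in (F3), which links the lengths of $\delta_0,\delta_1,\delta_2$ in a cycle. We break the cycle by finding a direction for $\delta_1$ along which $q_0$ is arbitrarily small.

\begin{lemma}\label{lem:frame}
Every normed plane contains a frame.
\end{lemma}
\begin{proof}
Let $K$ be the unit disk. We distinguish two cases. In \emph{Case A}, the boundary of $K$ contains no segment, and we let $e$ be any smooth unit vector. In \emph{Case B}, we take a maximal segment in the boundary and let $e$ be a point of its relative interior other than its midpoint. This point is smooth.

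Choose linear coordinates in which $e=(1,0)$ and $\nabla_e$ is the functional $\xi(X,Y)=X$. Then $\norm{(X,Y)}\ge|X|$. In Case B, after reflecting the second coordinate if necessary, the segment is $\{1\}\times[-b,h]$ with $0<h<b$. It is the intersection of $K$ with the line $X=1$.

Let $H$ be the largest second coordinate of a point of $K$. For $|t|<H$, let
\[
r(t)=\max\{X:(X,t)\in K\}.
\]
The function $r$ is concave, with $r(0)=1$ and $r'(0)=0$. In Case A it is strictly concave. By central symmetry, the chord of $K$ at height $t$ runs from $(-r(-t),t)$ to $(r(t),t)$, and it has positive length. The derivative $r'(t)$ exists for all but countably many $t$. Where it exists, $(r(t),t)$ is smooth, and the gradient there is a positive multiple of $(1,-r'(t))$. Below, $\propto$ denotes equality up to a positive factor.

\medskip\noindent\emph{Step 1: the points $x_0$, $x_1$ and $z_0$.}
Choose $s\in(0,H)$ such that $r$ is differentiable at $s$ and $-s$, and put
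\[
\rho=\frac{2}{r(s)+r(-s)} .
\]
In Case B we require in addition that $h<s<b$ and $\rho(b-s)<b$. This is possible because $h>0$ and $\rho\to1$ as $s\downarrow h$. In both cases $r(s)<r(0)$, so $r'(s)<0$. Define
\[
x_0=-e,\qquad x_1=e,\qquad z_0=e-\rho\,(r(-s),-s).
\]
Then $x_1-z_0=\rho\,(r(-s),-s)$ and $x_0-z_0=-\rho\,(r(s),s)$. Both vectors have norm $\rho$, and
\begin{equation}\label{eq:p0q0}
p_0\propto(-1,r'(s)),\qquad q_0\propto(1,-r'(-s)).
\end{equation}

\medskip\noindent\emph{Step 2: the point $x_2$.}
We choose a smooth unit vector $x_2=(X_2,Y_2)$ with $|X_2|<1$ and $Y_2<0$, and we write $\ell=\nabla_{x_2}$. For any such vector, the point $(X_2,0)$ is interior to $K$. Hence $\ell(X_2,0)<1=\ell(X_2,Y_2)$, which gives
\begin{equation}\label{eq:ell}
\ell(0,1)<0 .
\end{equation}
We claim that $x_2$ and a further vector $d$ can be chosen so that
\begin{equation}\label{eq:step2}
\norm{x_2-z_0}>\rho,\qquad \xi(d)\ge0,\qquad q_0(d)=0,\qquad \ell(d)>0 .
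\end{equation}

In Case A, take $\sigma\in(0,s)$ such that $r$ is differentiable at $-\sigma$. Let $x_2=(r(-\sigma),-\sigma)$ and $d=(r'(-s),1)$. We have $-1\le-r(\sigma)<r(-\sigma)<1$, as required. Strict concavity gives $0<r'(-\sigma)<r'(-s)$. Thus $\xi(d)>0$, $q_0(d)=0$, and $\ell(d)\propto r'(-s)-r'(-\sigma)>0$. Moreover,
\[
q_0(x_2-x_1)\;\propto\; r(-\sigma)-1+\sigma r'(-s)\;>\;r(-\sigma)+\sigma r'(-\sigma)-r(0)\;\ge\;0,
\]
where the last inequality holds by concavity. By \eqref{eq:gradient}, $\norm{x_2-z_0}\ge\rho+q_0(x_2-x_1)>\rho$.

In Case B, we have $r(-s)=1$ and $r'(-s)=0$. The lower endpoint $o=(1,-b)$ of the segment satisfies
\[
o-z_0=\rho\,\bigl(1,\,-s-b/\rho\bigr).
\]
Since $s+b/\rho>b$, this vector has norm greater than $\rho$. Let $x_2$ be a smooth unit vector outside the segment and sufficiently close to $o$. Then $|X_2|<1$, $Y_2<0$ and $\norm{x_2-z_0}>\rho$. The vector $d=(0,-1)$ satisfies $\xi(d)=q_0(d)=0$, and $\ell(d)>0$ by \eqref{eq:ell}. This proves the claim.

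\medskip\noindent\emph{Step 3: the points $z_1$ and $z_2$.}
Let $z_1=x_1+x_2$ and $z_2=x_2+x_0$. For $i=1,2$, both $x_i$ and $x_{i+1}$ are at distance $1$ from $z_i$. The remaining point is farther away:
\[
\norm{x_0-z_1}=\norm{2e+x_2}\ge2+X_2>1,\qquad
\norm{x_1-z_2}=\norm{2e-x_2}\ge2-X_2>1 .
\]
Together with Steps 1 and 2, this proves (F1). The gradients other than $p_0$ and $q_0$ are
\[
n_0=-\xi,\quad n_1=\xi,\quad n_2=\ell,\qquad
p_1=-\ell,\quad q_1=-\xi,\qquad
p_2=\xi,\quad q_2=-\ell .
\]
By \eqref{eq:ell}, the functionals $\xi$ and $\ell$ are linearly independent. By \eqref{eq:p0q0}, $p_0\ne q_0$. This proves (F2).

\medskip\noindent\emph{Step 4: the directions.}
Let $a$ be the vector with $\xi(a)=-1$ and $\ell(a)=1$. Let $c=(-\kappa,1)$, where $\kappa>0$ is so small that $\ell(c)<0$ and $p_0(c)<0$. Such a $\kappa$ exists by \eqref{eq:p0q0}, \eqref{eq:ell} and $r'(s)<0$. We set
\[
\delta_2=\lambda a,\qquad \delta_0=\mu c,\qquad \delta_1=d+\eta e,
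\]
and choose the positive numbers $\lambda,\mu,\eta$ in this order. First take $\lambda<\ell(d)$. Then take $\mu$ so small that $-\ell(\delta_0)<\lambda$. Finally, take $\eta$ so small that $\ell(\delta_1)>\lambda$ and $\eta\,q_0(e)<-p_0(\delta_0)$. Since $q_0(d)=0$ and $q_0(e)>0$, we obtain
\begin{align*}
0&<q_0(\delta_1)=\eta\,q_0(e)<-p_0(\delta_0),\\
0&<q_1(\delta_2)=\lambda<\ell(\delta_1)=-p_1(\delta_1),\\
0&<q_2(\delta_0)=-\ell(\delta_0)<\lambda=-p_2(\delta_2).
\end{align*}
Also $n_0(\delta_0)=\mu\kappa>0$, $n_1(\delta_1)=\xi(d)+\eta>0$ and $n_2(\delta_2)=\lambda>0$. This proves (F3).
\end{proof}

Lemmas~\ref{lem:profile}, \ref{lem:perturb} and~\ref{lem:frame} prove Theorem~\ref{thm:main}.

The construction extends to larger electorates. For any $n\ge6$, take $\lfloor n/6\rfloor$ copies of each voter and add arbitrary further copies to reach $n$ voters. Every pair then faces an outsider with at least $3\lfloor n/6\rfloor$ supporters. In particular, there is no norm and no $\alpha<1/2$ for which some pair always limits every outsider to $\alpha n$ supporters, even if $n$ is required to be odd.

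\section{Electorates with Fewer Than Six Voters}\label{sec:small}

In the Euclidean plane, the number of voters in Theorem~\ref{thm:main} cannot be reduced.

\begin{theorem}\label{thm:small}
Every election in the Euclidean plane with at most five voters has Condorcet dimension at most two.
\end{theorem}
\begin{proof}
For $n\le3$, take the favorite candidates of $\min\{n,2\}$ voters.

Let $n=5$. By Radon's theorem, the first four voters can be split into two groups whose convex hulls share a point $z$. Let $a$ be a candidate nearest to $z$, and let $b$ be the favorite of the fifth voter. For an outsider $c$, the points strictly closer to $c$ than to $a$ form a half-plane that avoids $z$. This half-plane misses at least one voter from each group. The fifth voter does not support $c$ either, so $c$ has at most two supporters against $\{a,b\}$.

Let $n=4$. This case uses no geometry. A \emph{cut} assigns to each voter $v\in\{1,2,3,4\}$ a possibly empty initial segment $I_v$ of her ranking, such that the four segments are pairwise disjoint. A candidate $a$ \emph{serves} $v$ if every candidate that $v$ prefers to $a$ lies in $I_v$. Suppose that, for some cut, every voter is served by one of two candidates. If $v$ supports $c$ against these two, then $c\in I_v$. Each outsider therefore has at most one supporter, and we are done.

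Write $t_v$ for the best candidate of $v$ outside $I_v$, if there is one. Both $t_v$ and all members of $I_v$ serve $v$. Consider the cuts in which $t_1,t_2,t_3$ exist and belong to $I_4$. One such cut has $I_4=C$ and $I_1=I_2=I_3=\emptyset$. Choose one with $|I_4|$ minimum, and let $x$ be the last candidate of $I_4$. By minimality, $x$ is one of $t_1,t_2,t_3$, say $t_1$. If also $x=t_2$, then $x$ serves voters $1,2,4$ and $t_3$ serves voter $3$. The case $x=t_3$ is symmetric.

Otherwise, remove $x$ from $I_4$ and extend $I_1$ as far as disjointness allows. We still have $t_2,t_3\in I_4$. In particular $I_1\ne C$, so the new candidate $t_1$ exists and lies in $I_2$, $I_3$ or $I_4$. Minimality excludes $I_4$, and by symmetry we may assume $t_1\in I_2$. Then $t_1$ serves voters $1$ and $2$, and $t_3$ serves voters $3$ and $4$.
\end{proof}

\section{Conclusions}

We showed that every normed plane contains an election without a Condorcet winning pair. This raises the lower bound on the Condorcet dimension of planar elections from two to three. One profile with six voters works for all norms, and six is the least possible number of voters for the Euclidean norm.

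Two questions remain for the Euclidean plane. The first is whether three candidates suffice for even electorates. The theorem of~\cite{Nets} limits each outsider to $\lfloor n/2\rfloor$ supporters, which is one too many when $n$ is even. A positive answer would make Theorem~\ref{thm:main} tight. The second is whether a pair always suffices for odd electorates. If it does, the constant $1/2$ in that statement is optimal.

\end{document}
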